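\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lo}{\underline{q}}
\newcommand{\hi}{\overline{q}}
\DeclareMathOperator{\lin}{lin}

\title{Efficient and Envy-Free Random Assignment\\ under Symmetric Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under linear constraints, the Constrained Serial Rule of Shende (2020) is ordinally efficient and envy-free among agents who have the same coefficients in every constraint. We obtain both properties, on the full preference domain, under much weaker conditions. It suffices that the system of constraints as a whole treats the agents symmetrically object by object, and individual floors and ceilings may be added. This covers course allocation, where the known eating rules create envy. For a pair of agents, plain symmetry of the feasible set suffices, which answers a question of Kawase, Sumita and Yokoi. For three or more agents, floors and ceilings are the only linear restrictions on an individual allocation that always keep efficiency and envy-freeness compatible. Finally, finding the assignment is PPAD-complete in both of the new settings.
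\end{abstract}

\section{Introduction}

A random assignment of indivisible objects is usually judged by two criteria. It is \emph{ordinally efficient} if no feasible assignment stochastically dominates it, and it is \emph{envy-free} if each agent's lottery stochastically dominates, in her own ranking, the lottery of anyone else. The probabilistic serial mechanism of \citet{BM} meets both criteria when preferences are strict, and \citet{KS} extended it to preferences with ties.

Constraints make envy unavoidable between agents whom they treat differently. The question is whether envy can be avoided, at no cost in efficiency, between agents whom they treat alike. \citet{Shende} gave a positive answer for one meaning of ``alike''. Her Constrained Serial Rule handles any system of linear constraints, is ordinally efficient, and creates no envy between agents of the same \emph{type}, that is, agents whose variables have equal coefficients in each constraint.

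This notion of type is narrow. It requires the constraints to see only the sum of the two agents' allocations. Suppose that students need several courses each and that nobody may take the same course twice. The rule is the same for all students, but it is a separate inequality for each of them, so no two students have the same type. The gap cannot be closed by a better analysis: Example~\ref{ex:courses} shows that eating rules create envy here, already with two students. On the other hand, equal treatment by the constraints is not always enough. \citet{KSY} found three agents with identical partition matroid constraints for whom no efficient assignment is envy-free. In this paper we locate the boundary between these positive and negative results.

\subsection{Our Contributions}

We separate the constraints into \emph{joint constraints} and \emph{individual bounds}, which are floors and ceilings on single entries of the assignment. Two agents are \emph{interchangeable} if exchanging their shares of any one object preserves the set defined by the joint constraints. Agents of the same type are interchangeable, but interchangeable agents may have different coefficients and different bounds. Two agents are \emph{twins} if exchanging their entire allocations preserves feasibility.

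Our main result, Theorem~\ref{thm:main}, applies to any partition of the agents into groups of interchangeable agents and pairs of twins. It gives an ordinally efficient assignment in which an agent envies a member of her group only if exchanging their allocations would violate an individual bound. Moreover, the envy is at most the size of that violation. This contains the efficiency and fairness guarantees of \citet{Shende}. It also shows that two agents with identical hereditary constraints always have an efficient and envy-free lottery. That was the one case left open among the sixteen studied by \citet{KSY}.

One would most like to have envy-freeness among all symmetric agents, by an algorithm that runs in polynomial time. We show how far each half of this statement can hold. Suppose that $n$ agents choose from a common polytope $P$, subject to constraints on their total consumption. Theorem~\ref{thm:tight} states that an efficient and envy-free assignment always exists if and only if $n\le 2$ or $P$ is defined by floors and ceilings. Theorem~\ref{thm:ppad} states that computing the assignment of Theorem~\ref{thm:main} is PPAD-complete. It is hard for students who take three distinct courses each, and it is hard for one pair of twins. Thus, unlike the Constrained Serial Rule, our rule cannot run in polynomial time unless every problem in PPAD can be solved in polynomial time, and neither can any other rule with the same guarantees.

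We make no claim about incentives. We also do not classify all symmetric feasible sets: Theorem~\ref{thm:tight} concerns those built from individual and aggregate constraints.

\subsection{Other Related Work}

The probabilistic serial mechanism has been extended to multi-unit demand \citep{Kojima}, bi-hierarchical quotas \citep{BCKM}, distributional constraints \citep{ASS}, and general ex-post constraints \citep{Balbuzanov}. The vigilant eating rule of \citet{AB} applies to any closed feasible set. It is efficient and treats equals equally, but it need not be envy-free. \citet{KSY} prove existence of efficient and envy-free lotteries for two agents with matroid constraints, and in two cases with identical preferences.

\citet{ST} study agents who demand $d$ distinct objects, with a minimum and a maximum enrollment for each object. Their Theorem~2 states that an eating mechanism is efficient and envy-free for general $d$. Example~\ref{ex:courses} is an instance of their model with $d=2$ in which that mechanism creates envy, so the claim does not hold as stated. Their result for $d=1$ is not affected. Corollary~\ref{cor:courses} establishes existence for every $d$.

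Our proof follows an approach from the cardinal literature, in which one looks for welfare weights whose optimum is envy-free. The approach rests on the observation of \citet{Varian} that an efficient allocation has no envy cycle. It is developed by \citet{CT}, \citet{EMZb}, \citet{Vakarova} and \citet{EEV}. Excusing envy when the exchange is inadmissible is modeled on the justified envy of \citet{EMZb}. These arguments, like the constrained pseudo-market of \citet{EMZa}, remove envy for one given utility function per agent. Stochastic dominance requires the absence of envy for all consistent utility functions at once. The new step that achieves this is Lemma~\ref{lem:levels}. For the complexity of the cardinal problem, see \citet{CHR} and \citet{TV}.

\section{Model and Preliminaries}

Let $N$ be a set of $n$ agents and $O$ a finite set of objects. Agent $i$ has a complete and transitive preference $\succeq_i$ on $O$ with $E_i$ indifference classes, and $T_i(\ell)$ denotes the union of her best $\ell$ classes. We fix the preference profile throughout, so the constraints may depend on it. For $y\in\R^O$ and $S\subseteq O$ we write $y(S)=\sum_{o\in S}y_o$, and $t^+$ denotes $\max\{t,0\}$.

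An assignment is a matrix $x\in\R^{N\times O}$ whose row $x_i$ is the \emph{allocation} of agent $i$. The \emph{joint constraints}, which include the supply constraints, form a closed convex set $\cK\subseteq\R^{N\times O}$. The \emph{individual bounds} are numbers $0\le\lo_{i,o}\le\hi_{i,o}\le1$. The feasible set is
\[
\cC=\{x\in\cK : x_i(O)=1 \text{ and } \lo_{i,o}\le x_{i,o}\le\hi_{i,o}\text{ for all } i\in N,\ o\in O\},
\]
and we assume that it is non-empty. The constraints are \emph{linear} if $\cK$ is a polyhedron. A demand for $d$ objects is modeled by dividing allocations by $d$. The model of \citet{Shende} is the linear case with the trivial bounds $0$ and $1$.

An allocation $y$ \emph{stochastically dominates} $y'$ for agent $i$ if $y(T_i(\ell))\ge y'(T_i(\ell))$ for all $\ell$. The dominance is \emph{strict} if one of these inequalities is strict. Agent $i$ \emph{envies} $j$ at $x$ if $x_i$ does not stochastically dominate $x_j$ for $i$. An assignment is \emph{envy-free} if nobody envies anybody.

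\begin{definition}[Constrained Ordinal Efficiency]
An assignment $x\in\cC$ is \emph{constrained ordinally efficient}, or \emph{efficient} for short, if there is no $x'\in\cC$ such that $x'_i$ stochastically dominates $x_i$ for every agent $i$, strictly for at least one.
\end{definition}

\begin{definition}[Interchangeable Agents and Twins]
Agents $i$ and $j$ are \emph{interchangeable} if, for each object $o$, the set $\cK$ is invariant under exchanging the two entries $x_{i,o}$ and $x_{j,o}$. They are \emph{twins} if $\cC$ is invariant under exchanging the rows $x_i$ and $x_j$. A \emph{grouping} is a partition of $N$ in which each group either consists of mutually interchangeable agents or is a pair of twins.
\end{definition}

Interchangeability is an equivalence relation, so its classes form a grouping. If $i$ and $j$ have the same type, the exchange of $x_{i,o}$ and $x_{j,o}$ preserves each inequality separately, so they are interchangeable.

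The amount by which an allocation $y$ violates the bounds of agent $i$ is
\[
\nu_i(y)=\sum_{o\in O}\Big[(y_o-\hi_{i,o})^+ +(\lo_{i,o}-y_o)^+\Big].
\]

\begin{definition}[Envy-freeness within Groups]
An assignment $x\in\cC$ is \emph{envy-free within groups} if, for all agents $i,j$ in the same group and all $\ell$,
\begin{equation}\label{eq:fair}
x_j(T_i(\ell))-x_i(T_i(\ell))\le \nu_i(x_j)+\nu_j(x_i).
\end{equation}
\end{definition}

The right side of \eqref{eq:fair} is zero whenever exchanging $x_i$ and $x_j$ respects the bounds. In particular, \eqref{eq:fair} is ordinary envy-freeness for twins and for interchangeable agents with the same bounds.

\section{The Envy-Weighted Rule}

An eating rule lets each agent secure her favorite object first. Under a ceiling, this can hurt her. While she consumes a plentiful object, a scarce one disappears, and those who took the scarce object can still obtain the plentiful one later. Our rule therefore does not proceed in time. It attaches a weight to each upper contour set of each agent, maximizes weighted welfare, and raises the weight of any set at which there is envy.

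The difficulty is to show that large weights remove the envy. An agent may envy different people at different upper contour sets, so passing allocations around an envy cycle does not help. We will instead cut the optimality conditions into price levels, and find at each level an upper contour set at which there is no envy.

\subsection{Mechanism}

Fix a grouping, and let $G(i)$ be the group of agent $i$. A \emph{claim} is a pair $(i,\ell)$ with $1\le\ell<E_i$. Let $I$ be the set of claims and $m=|I|$. We assume $m\ge1$, as otherwise every feasible assignment has the desired properties. The \emph{excess envy} of a claim at $x\in\cC$ is
\[
e_{i,\ell}(x)=\max_{j\in G(i)}\Big[x_j(T_i(\ell))-x_i(T_i(\ell))-\nu_i(x_j)-\nu_j(x_i)\Big].
\]
It is continuous in $x$, and it is non-negative because $j=i$ is allowed. An assignment is envy-free within groups exactly when every excess envy is zero.

Positive weights $w\in\R^I$ define scores $v(w)\in\R^{N\times O}$ by
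\[
v_{i,o}(w)=\sum_{(i,\ell)\in I:\ o\in T_i(\ell)}w_{i,\ell},
\qquad\text{so that}\qquad
v(w)\cdot x=\sum_{(i,\ell)\in I}w_{i,\ell}\,x_i(T_i(\ell)).
\]
We call $x$ \emph{$w$-optimal} if it maximizes this sum over $\cC$. Since the weights are positive, every $w$-optimal assignment is efficient.

Let $\delta\in(0,1]$. Put $\Lambda=m$ if every group consists of interchangeable agents, and $\Lambda=m/\delta$ otherwise. For each claim $k$, define
\[
w^\delta_k(x)=1+\Lambda\min\Big\{1,\ \big(e_k(x)/\delta-1\big)^+\Big\}.
\]
This weight equals $1$ if $e_k(x)\le\delta$, and it equals $1+\Lambda$ if $e_k(x)\ge2\delta$. We say that $x$ is \emph{$\delta$-balanced} if it is $w^\delta(x)$-optimal. The \emph{Envy-Weighted Rule} selects a $\delta$-balanced assignment for each $\delta=1,\frac12,\frac13,\dots$ and returns an accumulation point of this sequence. Our results hold however these selections are made.

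\begin{example}\label{ex:courses}
Two students need two distinct courses each from $O=\{a,b,c\}$. Course $a$ has one seat, and the other courses have two. After division by two, all ceilings equal $\frac12$ and the only relevant joint constraint is $x_{1,a}+x_{2,a}\le\frac12$. The preferences are
\[
a\succ_1 b\succ_1 c,\qquad b\succ_2 a\succ_2 c.
\]
The Constrained Serial Rule promises student 1 half a unit of $a$ and student 2 half a unit of $b$, in either order. It then gives student 1 half a unit of $b$. The eating rules of \citet{AB} and \citet{ST} reach the same outcome, shown on the left. Student 2 strictly prefers the allocation of student 1.
\[
\begin{array}{c|ccc}
 &a&b&c\\\hline
1&1/2&1/2&0\\
2&0&1/2&1/2
\end{array}
\qquad\qquad
\begin{array}{c|ccc}
 &a&b&c\\\hline
1&1/4&1/2&1/4\\
2&1/4&1/2&1/4
\end{array}
\]
The students are interchangeable, and $\Lambda=m=4$. For small $\delta$, start from the table on the right, move $5\delta/8$ of $a$ from student 2 to student 1, and move the same amount of $c$ back. The claim $(2,2)$ then has excess envy $5\delta/4$ and weight $2$, while all other weights are $1$. The scores of $(a,b,c)$ are $(2,1,0)$ and $(2,3,0)$, so this assignment is $\delta$-balanced. Its limit, the table on the right, is the only efficient and envy-free assignment.
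\end{example}

\subsection{Properties}

\begin{proposition}\label{prop:defined}
The Envy-Weighted Rule is well defined, and its outcome is feasible.
\end{proposition}

\begin{proof}
Let $\Pi$ be the Euclidean projection onto the compact convex set $\cC$. The map
\begin{equation}\label{eq:map}
F_\delta(x)=\Pi\big(x+v(w^\delta(x))\big)
\end{equation}
is continuous from $\cC$ to $\cC$, so it has a fixed point $x$ by Brouwer's theorem. At this point $v(w^\delta(x))\cdot(y-x)\le0$ for all $y\in\cC$, so $x$ is $\delta$-balanced. Accumulation points exist in $\cC$ by compactness.
\end{proof}

We need two lemmas. The first says that, among interchangeable agents, no claim can outweigh all the claims that have no excess envy.

\begin{lemma}\label{lem:levels}
Let $G$ be a group of interchangeable agents, let $w$ be positive, and let $x$ be $w$-optimal. Let $Z$ be the set of claims $k$ of agents in $G$ with $e_k(x)=0$. Then every claim $(i,\ell)$ with $i\in G$ satisfies
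\[
w_{i,\ell}\le\sum_{k\in Z}w_k.
\]
\end{lemma}

\begin{proof}
Write $v=v(w)$. Consider all matrices obtained from $x$ by permuting the entries of the agents in $G$ within each column, with a separate permutation for each column. Their convex hull $\cK_x$ is a polytope contained in $\cK$. Hence $x$ maximizes $v\cdot y$ over the points $y\in\cK_x$ that have unit row sums and respect the bounds. By linear programming duality,
\[
v_{i,o}=\alpha_i+p_{i,o}+r_{i,o}\qquad(i\in N,\ o\in O),
\]
where $x$ maximizes $p\cdot y$ over $\cK_x$, and where $r_{i,o}>0$ only if $x_{i,o}=\hi_{i,o}$ and $r_{i,o}<0$ only if $x_{i,o}=\lo_{i,o}$. Comparing $x$ with the matrix in which two entries are exchanged gives
\begin{equation}\label{eq:mono}
(p_{i,o}-p_{j,o})(x_{i,o}-x_{j,o})\ge0\qquad(i,j\in G,\ o\in O).
\end{equation}

Fix a level $\theta\in\R$. For each object $o$, let $h_o$ be the smallest $x_{i,o}$ among the agents $i\in G$ with $p_{i,o}>\theta$, and let $h_o=1$ if there is no such agent. By \eqref{eq:mono}, every $i\in G$ satisfies
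\begin{equation}\label{eq:threshold}
p_{i,o}>\theta\ \Longrightarrow\ x_{i,o}\ge h_o,
\qquad
p_{i,o}\le\theta\ \Longrightarrow\ x_{i,o}\le h_o.
\end{equation}
Define
\[
\sigma(y)=\sum_{o\in O}(y_o-h_o)^+,\qquad S_i=\{o\in O: v_{i,o}-\alpha_i>\theta\}.
\]

We claim that, for $i\in G$, the allocation $x_i$ minimizes $\sigma(y)-y(S_i)+\nu_i(y)$ over $y\in\R^O$. This function is a sum of convex functions of the separate coordinates, so it suffices to show that each of them has the subgradient zero at $x_{i,o}$. Let $\pi\in\{0,1\}$ indicate whether $p_{i,o}>\theta$. Let $s\in\{0,1\}$ indicate whether $o\in S_i$, that is, whether $p_{i,o}+r_{i,o}>\theta$. By \eqref{eq:threshold}, $\pi$ is a subgradient of $(y_o-h_o)^+$ at $x_{i,o}$. It remains to check that $s-\pi$ is a subgradient of the term of $\nu_i$ that belongs to $o$. If $s-\pi=0$, this holds because $x_{i,o}$ respects its bounds. If $s-\pi=1$, then $r_{i,o}>0$ and $x_{i,o}$ is at its ceiling. If $s-\pi=-1$, then $r_{i,o}<0$ and $x_{i,o}$ is at its floor. The claim follows. Taking $y=x_j$ gives
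\begin{equation}\label{eq:potential}
x_j(S_i)-x_i(S_i)\le\sigma(x_j)-\sigma(x_i)+\nu_i(x_j)\qquad(i,j\in G).
\end{equation}

Call $i\in G$ \emph{active} at $\theta$ if $S_i$ is neither empty nor $O$. Then $S_i=T_i(\ell)$ for a claim $(i,\ell)$. Suppose that some agent is active, and let $i$ maximize $\sigma(x_i)$ among the active agents. We show that
\begin{equation}\label{eq:top}
\sigma(x_j)-\sigma(x_i)\le\nu_j(x_i)\qquad(j\in G).
\end{equation}
If $j$ is active, the left side is at most zero. If $j$ is not active, then $x_i(S_j)=x_j(S_j)$, and \eqref{eq:top} is \eqref{eq:potential} with the roles of $i$ and $j$ reversed. Combining \eqref{eq:potential} and \eqref{eq:top} yields $e_{i,\ell}(x)=0$ for the claim with $T_i(\ell)=S_i$.

Now let $\theta$ vary. For a claim $(i,\ell)$ with $i\in G$, the levels at which $S_i=T_i(\ell)$ form an interval $J_{i,\ell}$. Its length is $w_{i,\ell}$, the gap between the scores of classes $\ell$ and $\ell+1$. Agent $i$ is active at each level in $J_{i,\ell}$, so we have just shown that each such level lies in $J_k$ for some $k\in Z$. Comparing lengths proves the lemma.
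\end{proof}

The second lemma shows that the weights of the rule are large enough.

\begin{lemma}\label{lem:small}
Let $x$ be $w$-optimal, where $w\in[1,1+\Lambda]^I$. Suppose that $w_k=1$ whenever $e_k(x)=0$, and that $w_k=1+\Lambda$ whenever $e_k(x)\ge3\delta$. Then $e_k(x)<3\delta$ for every claim $k$.
\end{lemma}

\begin{proof}
Suppose that $e_k(x)\ge3\delta$, so that $w_k=1+\Lambda$. If $k$ belongs to a group of interchangeable agents, Lemma~\ref{lem:levels} gives $1+\Lambda\le m$. This contradicts $\Lambda\ge m$.

Otherwise $k$ belongs to a pair of twins, and $\Lambda=m/\delta$. Let $x'\in\cC$ be obtained by exchanging their allocations. For each claim $(i,\ell)$ of the two twins, put
\[
D_{i,\ell}=x'_i(T_i(\ell))-x_i(T_i(\ell))\ge-1.
\]
Then $e_{i,\ell}(x)=D_{i,\ell}^+$, so each claim with $D_{i,\ell}<0$ has weight $1$. Therefore
\[
v(w)\cdot(x'-x)=\sum w_{i,\ell}D_{i,\ell}\ge3\delta(1+\Lambda)-m>0,
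\]
which contradicts the optimality of $x$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Fix a preference profile and a grouping. Suppose that the constraints are linear, or that every group consists of interchangeable agents. Then the outcome of the Envy-Weighted Rule is constrained ordinally efficient and envy-free within groups.
\end{theorem}

\begin{proof}
Let $x^\delta$ be $\delta$-balanced, and let $x^\delta\to x$ along a sequence $\delta\to0$. Lemma~\ref{lem:small} gives $e_k(x^\delta)<3\delta$ for every claim $k$. By continuity, $e_k(x)=0$, so $x$ is envy-free within groups.

Suppose that every group consists of interchangeable agents. The weights $w^\delta(x^\delta)$ then lie in $[1,1+m]^I$, so a subsequence converges to a positive vector $w$. The limit $x$ is $w$-optimal, and hence efficient.

Suppose instead that the constraints are linear. The $w^\delta(x^\delta)$-optimal assignments form a face of the polytope $\cC$, and all points of this face are efficient. There are finitely many faces, so one face occurs infinitely often. It is closed, so it contains $x$.
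\end{proof}

\subsection{Necessity of the Conditions}

Let $P$ be a non-empty polytope of lotteries over $O$, which we regard as the set of allocations permitted to a single agent. We call $P$ a \emph{box} if $P=\{y: y(O)=1,\ \lo\le y\le\hi\}$ for some vectors $\lo,\hi\in\R^O$. The next theorem shows that the failure found by \citet{KSY} for a partition matroid occurs for every polytope that is not a box.

\begin{theorem}\label{thm:tight}
If $n\le2$ or $P$ is a box, then for every preference profile and every polyhedron $Q$, the feasible set $\{x\in P^n:\sum_i x_i\in Q\}$ is either empty or contains an efficient and envy-free assignment.

If $n\ge3$ and $P$ is not a box, then there are a strict preference profile and a point $z\in P$ such that the feasible set $\{x\in P^n:\sum_i x_i\le nz\}$ contains no efficient and envy-free assignment.
\end{theorem}

\begin{proof}
The case $n=1$ is trivial. If $n=2$, the agents are twins. If $P$ is a box, take $\cK=\{x:\sum_ix_i\in Q\}$, so that all agents are interchangeable and have the same bounds. The first statement thus follows from Theorem~\ref{thm:main}.

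Now let $n\ge3$, and suppose that $P$ is not a box. Write $\chi_a$ for the unit vector of object $a$, and $\lin F$ for the linear space parallel to a face $F$. For non-empty $B\subseteq O$, let $L_B$ be the space of vectors that are supported on $B$ and have sum zero. Its dimension is $|B|-1$. Call a face $F$ \emph{elementary} if $\lin F=L_B$ for some $B$.

Some face of $P$ is not elementary. To see this, suppose that all faces are, and let $\lin P=L_B$. If $|B|\le2$, then $P$ is clearly a box. Otherwise each facet is parallel to $L_{B\setminus\{o\}}$ for some $o\in B$, so it is defined by a bound on $y_o$. The coordinates outside $B$ are constant on $P$, so $P$ is again a box.

Let $F$ be a minimal face that is not elementary, and let $z$ lie in its relative interior. The assignment that gives $z$ to everybody is feasible. In every feasible assignment the allocations average to $z$, so they all lie in $F$. We consider two cases. In each, we choose preferences for which envy-freeness forces $x_i=z$ for all $i$, and for which this assignment is inefficient.

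\emph{Case 1: $F$ is an edge.} Its direction $g$ has sum zero and at least three non-zero entries. Changing the sign of $g$ if necessary, we may assume that at least two entries are positive. Agents $3,\dots,n$ rank first an object with a positive entry, then all objects with negative entries, and then the rest. The sums of $g$ over their upper contour sets take both signs. Each difference $x_3-x_j$ is a multiple of $g$, so envy-freeness forces it to be zero. Hence all allocations equal $z$. Let agent 1 rank the objects by decreasing entries of $g$ and agent 2 by increasing entries, with ties broken arbitrarily. For small $\eps>0$, both strictly gain from the feasible allocations $z+\eps g$ and $z-\eps g$.

\emph{Case 2: $\dim F\ge2$.} The edges of $F$ are elementary, and their directions span $\lin F$. Hence $\lin F=L_{B_1}\oplus\dots\oplus L_{B_r}$ for disjoint sets $B_s$ with at least two elements each, and $r\ge2$ because $F$ is not elementary. Each facet of $F$ is parallel to a space $L_B\subseteq\lin F$ of dimension $\dim F-1\ge1$. Such a set $B$ lies within one $B_s$. Counting dimensions shows that $r=2$, that $B=B_s$, and that the other set has exactly two elements. Since $F$ has two facets that are not parallel, both sets have two elements. Write $B_1=\{a,b\}$ and $B_2=\{c,d\}$, so that
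\[
x_i=z+\alpha_i(\chi_a-\chi_b)+\beta_i(\chi_c-\chi_d).
\]
Let all agents rank these four objects first, in the following orders:
\[
1:\ a,c,d,b;\qquad 2:\ c,a,b,d;\qquad 3,\dots,n:\ a,b,c,d.
\]
Under stochastic dominance, agent 1 compares the quantities $\alpha$ and $\alpha+\beta$, agent 2 compares $\beta$ and $\alpha+\beta$, and the others compare $\alpha$ and $\beta$. Let $\alpha^*=\max_j\alpha_j$ and $\beta^*=\max_j\beta_j$. Envy-freeness gives $(\alpha_i,\beta_i)=(\alpha^*,\beta^*)$ for $i\ge3$. Agents 1 and 2 do not envy agent 3, so $\alpha_i+\beta_i\ge\alpha^*+\beta^*$ for $i=1,2$. Hence all allocations are the same, and they equal $z$. But agents 1 and 2 strictly gain from $(\alpha_1,\beta_1)=(\eps,-\eps)$ and $(\alpha_2,\beta_2)=(-\eps,\eps)$.
\end{proof}

\subsection{Computational Complexity}

In this subsection the constraints are linear, and the input consists of rational inequalities and bounds, a preference profile, and a grouping.

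Our reductions start from the problem \textsc{Pure-Circuit}, which \citet{DFHM} proved to be PPAD-complete. An instance is a set $V$ of nodes and a set of gates. Each gate involves three distinct nodes, and each node is the output of exactly one gate. A solution gives each node a value in $\{0,1,\bot\}$ and satisfies the following conditions.
\begin{itemize}
\item A NOR gate has inputs $r,s$ and output $t$. If both inputs are $0$, the output is $1$. If some input is $1$, the output is $0$.
\item A PURIFY gate has input $r$ and outputs $s,t$. At least one output is in $\{0,1\}$. If the input is in $\{0,1\}$, both outputs equal the input.
\end{itemize}

\begin{theorem}\label{thm:ppad}
Finding an assignment that is efficient and envy-free within groups is PPAD-complete. The problem is PPAD-hard in each of the following cases.
\begin{enumerate}
\item[(a)] Preferences are strict, each agent demands three distinct objects, the only joint constraints are integer supplies, and all agents form one group.
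\item[(b)] There are two agents, and they form a pair of twins.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Membership.} We use two known facts. First, suppose that a map from a rational polytope to itself is computable in polynomial time and has a Lipschitz constant of polynomial bit length. Then finding a point that it moves by at most $\eps$, with $\eps$ given in binary, is in PPAD \citep{EY}. Second, a rational linear system of encoding length $L$ is feasible if it can be satisfied up to an error $2^{-\mathrm{poly}(L)}$, for a suitable fixed polynomial. This holds because the least possible error is the value of a linear program.

We choose $\delta$ and then $\eps$ sufficiently small, both of polynomial bit length. The first fact applies to the map \eqref{eq:map}, since projection onto a polytope takes polynomial time \citep{KTK}. We obtain $x\in\cC$ and $y=F_\delta(x)$ with $\|x-y\|_\infty\le\eps$. We may assume that $|e_k(x)-e_k(y)|\le\delta$ for all $k$.

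Consider the following linear system in weights $w$ and multipliers. The weights satisfy the conditions of Lemma~\ref{lem:small} at $y$, and $v(w)$ is a non-negative combination of the outward normals of the inequalities of $\cC$ that are tight at $y$. Its encoding length is bounded independently of $\eps$. The vector $v(w^\delta(x))+x-y$ lies in the normal cone of $\cC$ at $y$, so $w^\delta(x)$ satisfies the system up to error $\eps$. Hence there is an exact solution $w$. All points of the smallest face $\Phi$ of $\cC$ containing $y$ are then $w$-optimal, and thus efficient. Lemma~\ref{lem:small} gives $e_k(y)<3\delta$ for all $k$.

Finally, replace each term $(\cdot)^+$ on the right side of \eqref{eq:fair} by a linear piece that attains its value at $y$. The resulting linear inequalities imply \eqref{eq:fair}. Together with the description of $\Phi$, they form a system whose encoding length is bounded independently of $\delta$, and $y$ satisfies it up to error $3\delta$. So the system has an exact solution, which we find by linear programming.

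\medskip
\emph{Hardness in case (a).} We first turn the circuit into a directed graph. A NOR gate contributes the arcs $(r,t)$ and $(s,t)$. A PURIFY gate contributes two new nodes $s',t'$ and the arcs $(r,s')$, $(s',s)$, $(r,t')$, $(t',t)$. Each node $t'$ of this kind gets the threshold $\gamma_{t'}=\frac3{10}$, and every other node gets the threshold $\frac1{10}$. Let $d_r$ be the out-degree of node $r$, let $M$ be $300$ times the number of arcs, and put $\eps=\frac1{100}$.

We multiply allocations by three, so that rows sum to $3$ and all ceilings are $1$. For each node $r$ there is an object $L_r$ with $M/2$ copies and an object $H_r$ with $(1-\gamma_r)M+10Md_r$ copies. There are also three dummy objects with $n$ copies each. Each agent ranks a short list of objects first, then the dummies, and then everything else. The agents are as follows.
\begin{center}
\begin{tabular}{lll}
\toprule
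For each & Agents & List\\
\midrule
node $r$ & $M$ holders & $L_r\succ H_r$\\
arc $(r,s)$ & $10M$ links & $H_r\succ L_s$\\
arc $(r,s)$ & one probe $A$ & $L_s\succ H_r\succ L_r$\\
arc $(r,s)$ & one probe $B$ & $L_r\succ H_r\succ L_s$\\
\bottomrule
\end{tabular}
\end{center}
There are at most $\eps M$ probes. Let $x$ be efficient and envy-free. By efficiency, nobody receives an object that she ranks below the dummies. By envy-freeness, two agents who have an upper contour set in common receive the same total amount of it. In particular, each holder of node $r$ receives the same amount $z_r$ of $L_r$ and the same total $\tau_r$ of $\{L_r,H_r\}$.

The supply gives $z_r\le\frac12$, and by envy-freeness nobody has more than $z_r$ of $L_r$. Every agent therefore has a positive amount of some dummy, and efficiency implies that $L_r$ is exhausted. If the holders of $r$ had a full unit of $H_r$, then by envy-freeness so would the links of all arcs leaving $r$, which exceeds the supply. Hence $\tau_r-z_r<1$, and $H_r$ is exhausted too. Links and probes hold at most $10Md_r+\eps M$ of $H_r$, so
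\[
\tfrac12<1-\gamma_r-\eps\le\tau_r-z_r<1.
\]

Fix an arc $(r,s)$, and let $U=\{L_s,H_r,L_r\}$. Its probe $A$ has $z_s$ of $L_s$. She does not envy the holders of $r$, so $x_A(U)\ge\tau_r>z_s$. If she has any $L_r$, then she has a full unit of $H_r$, because otherwise she and a holder of $r$ would both gain by trading these two objects. In either case she has a positive amount of $H_r$. Consequently, an agent who ranks $H_r$ above $L_s$ has a full unit of $H_r$ or none of $L_s$, because otherwise she could trade with $A$.

Probe $B$ has the same first two upper contour sets as the holders of $r$. She therefore has $\tau_r-z_r<1$ of $H_r$, and thus none of $L_s$. It follows that $x_A(U)=x_B(U)=\tau_r$, and so $x_A(\{L_s,H_r\})=\min\{\tau_r,z_s+1\}$. Each link of the arc has this same total. Hence she has $\min\{1,\tau_r\}$ of $H_r$ and $\min\{z_s,(\tau_r-1)^+\}$ of $L_s$.

Since $L_s$ and $H_r$ are exhausted, we obtain
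\begin{gather}
\tfrac12-\eps\ \le\ z_s+10\sum_{r:\,(r,s)\text{ is an arc}}\min\{z_s,(\tau_r-1)^+\}\ \le\ \tfrac12,\label{eq:L}\\
z_r-\gamma_r-\eps\ \le\ \tau_r-1-10d_r(1-\tau_r)^+\ \le\ z_r-\gamma_r.\label{eq:H}
\end{gather}
Give node $r$ the value $0$ if $z_r\le\gamma_r$, the value $1$ if $z_r\ge\gamma_r+\frac1{10}$, and the value $\bot$ otherwise. By \eqref{eq:H}, the value $0$ implies $\tau_r\le1$, and the value $1$ implies $\tau_r-1\ge\frac1{20}$. Now apply \eqref{eq:L}. If all in-neighbors of $s$ have value $0$, then $z_s\ge\frac12-\eps$, so $s$ has value $1$. If some in-neighbor has value $1$, then $z_s\le\frac1{20}$, so $s$ has value $0$.

Thus every NOR gate is satisfied, and every PURIFY gate copies an input in $\{0,1\}$ through two negations. The nodes $s'$ and $t'$ of a PURIFY gate have the same single in-neighbor. The middle term of \eqref{eq:L} increases in $z_s$ with slope at least $1$, so $|z_{s'}-z_{t'}|\le\eps$. These two nodes have value $\bot$ on the intervals $(0.1,0.2)$ and $(0.3,0.4)$, respectively. So at least one of them has a value in $\{0,1\}$, and then so does $s$ or $t$. We have solved the circuit.

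\medskip
\emph{Hardness in case (b).} Take objects $o_1,\dots,o_\rho$ with $\rho=2|V|+2$ and two copies of each. Agent 1 ranks them strictly in this order, and agent 2 is indifferent among them. Describe a lottery $y$ by the $\rho-1$ coordinates
\[
\rho\cdot y(\{o_1,\dots,o_\ell\})-\ell\qquad(1\le\ell<\rho).
\]
Every point of $[0,1]^{\rho-1}$ describes a lottery, and stochastic dominance for agent 1 is the coordinatewise order. Name the coordinates $\lambda$ and $(a_s,b_s)_{s\in V}$, and let
\[
R=\{(a,b)\ge0: 2a+b\le2,\ a+2b\le2\}.
\]
For the output of a NOR gate, define $A_t=\max\{b_r,b_s\}$ and $B_t=(1-b_r-b_s)^+$. For the outputs of a PURIFY gate, define
\[
A_s=(2a_r+b_r-1)^+,\quad B_s=(3b_r-2)^+,\quad
A_t=(3a_r-2)^+,\quad B_t=(a_r+2b_r-1)^+.
\]
If all pairs $(a_r,b_r)$ lie in $R$, then $A_s+B_s\le1$ at every node $s$, and so $(A_s,B_s)\in R$.

The joint constraints are $\lambda(x_1)+\lambda(x_2)=1$ and, for $\{i,j\}=\{1,2\}$ and all $s\in V$,
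\begin{gather*}
\lambda(x_i)\ge0,\qquad (a_s(x_i),b_s(x_i))\in R,\\
a_s(x_j)\ge A_s(x_i)-\lambda(x_j),\qquad b_s(x_j)\ge B_s(x_i)-\lambda(x_j).
\end{gather*}
Since $A_s$ and $B_s$ are maxima of two affine functions, these are $O(|V|)$ linear inequalities. The agents are twins.

Any $x_1$ with $\lambda(x_1)=1$ and all pairs in $R$ extends to a feasible assignment: give $x_2$ the coordinates $\lambda=0$ and $(A_s(x_1),B_s(x_1))$. In an efficient assignment, therefore, $\lambda(x_1)=1$, and each pair of $x_1$ satisfies $2a+b=2$ or $a+2b=2$. If the assignment is also envy-free, then
\[
a_s(x_1)\ge a_s(x_2)\ge A_s(x_1),\qquad b_s(x_1)\ge b_s(x_2)\ge B_s(x_1).
\]
Give node $s$ the value $0$ if its pair in $x_1$ is $(1,0)$, the value $1$ if the pair is $(0,1)$, and the value $\bot$ otherwise. Then $A_s(x_1)=1$ forces the value $0$, and $B_s(x_1)=1$ forces the value $1$. Substituting into the definitions shows that NOR gates are satisfied and that PURIFY gates copy inputs in $\{0,1\}$. For any input of a PURIFY gate, one of the two equations above gives $A_s(x_1)=1$ or $B_t(x_1)=1$, so some output is in $\{0,1\}$.
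\end{proof}

\subsection{Implementability}

The rule returns a matrix of probabilities, which has to be realized as a lottery over deterministic assignments. This is automatic if $\cC$ is the convex hull of the permitted deterministic assignments. It also holds for integer quotas on a family of sets of agent-object pairs that is the union of two laminar families, by the bi-hierarchy theorem of \citet{BCKM}. Individual bounds that are integers before normalization do no harm there, since singletons can be added to any laminar family. For other constraints, our guarantees concern the fractional assignment.

\section{Applications}

\subsection{Course Allocation}

Suppose that each student needs $d$ distinct courses, and that each course has an integer minimum and maximum enrollment. Assume that some assignment meets these requirements.

\begin{corollary}\label{cor:courses}
For every $d$ and every profile of weak preferences over courses, there is a lottery over feasible deterministic assignments that is efficient and envy-free.
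\end{corollary}

\begin{proof}
Divide allocations by $d$. All ceilings equal $1/d$, and the joint constraints involve only column sums. So all students are interchangeable and have the same bounds, and Theorem~\ref{thm:main} applies. The rows and singletons form one laminar family and the columns form another, so the outcome is implementable.
\end{proof}

Students may also have different compulsory or forbidden courses, which are individual bounds. A student then envies another only if exchanging their lotteries would break one of these requirements.

\subsection{Distributional Constraints with Individual Bounds}

In the model of \citet{ASS}, quotas restrict how many agents from given sets of types receive each object. Agents of one type are interchangeable, and they remain so when arbitrary individual bounds are added. Theorem~\ref{thm:main} therefore extends envy-freeness within types to multi-unit demand without duplicates. It also covers personal eligibility rules, in the form \eqref{eq:fair}. When there are no individual bounds, the Constrained Serial Rule gives the same guarantee and is the better choice computationally.

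\subsection{Limits on Inequality}

A designer may require that $|x_{i,o}-x_{j,o}|\le\eta_o$ for all members $i,j$ of a group. She may also cap the sum of the $r$ largest shares of an object, or the variance of these shares. Such constraints cannot in general be expressed through the total consumption of the group. However, they are convex and invariant under permuting a column within the group. By Theorem~\ref{thm:main}, they can be imposed along with the constraints above without losing efficiency or envy-freeness.

\subsection{Two Agents with Identical Constraints}

\citet{KSY} consider a set $E$ of indivisible items and agents with strict rankings, each of whom must receive a set from a hereditary family. When the families are identical, their notions of sd-efficiency and sd-envy-freeness compare the expected numbers of items received from each upper contour set. They leave open whether the two notions are compatible for two agents.

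\begin{corollary}
Two agents with the same family of feasible sets always have an sd-efficient and sd-envy-free lottery over feasible allocations.
\end{corollary}

\begin{proof}
Add a null object that both agents rank last. Represent a feasible deterministic allocation $(X_1,X_2)$ by the matrix that gives agent $i$ a share $1/|E|$ of each item in $X_i$ and the share $1-|X_i|/|E|$ of the null object. Let $\cC$ be the convex hull of these matrices. It is a polytope in which the two agents are twins, and each of its points comes from a lottery. Stochastic dominance in $\cC$ agrees with the comparison of expected numbers of items, so Theorem~\ref{thm:main} gives the result.
\end{proof}

The proof uses neither heredity nor strict preferences. Together with the results of \citet{KSY}, it settles existence in all sixteen of their settings.

\end{document}
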